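\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\mE{\mathbb{E}}
\def\cf{\mathcal{F}}
\def\ce{\mathcal{E}}
\def\cn{\mathcal{N}}
\def\ch{\mathcal{H}}
\def\bc{\mathbf{c}}
\def\bS{\mathbf{S}}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\la{\lambda}
\def\La{\Lambda}
\def\He{\mathrm{He}}
\def\Var{\mathrm{Var}}
\def\sgn{\mathrm{sgn}}
\def\wt{\widetilde}
\newcommand{\sto}{\xrightarrow{\;\mathrm{stable\ f.d.d.}\;}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title[Compensated local time sums]{Limit theorems for compensated local time sums and application to level crossings}
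\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compensated sums, local time, level crossings, fractional Brownian motion, stable convergence, Tanaka formula.}

\begin{abstract}
We study sums that record how a fractional Brownian motion behaves near a fixed level. The summand is any measurable functional of a short piece of the path that satisfies suitable moment bounds. We compensate the sum by finitely many spatial derivatives of the local time, chosen so that the trace terms cancel. The compensated sum has mixed Gaussian fluctuations of order $n^{(1-H)/2}$ for every $H\in(0,1)$, with a logarithmic correction at critical values of $H$. Our main application is a central limit theorem for L\'evy's construction of local time from level crossings. We also extend the almost sure uniform convergence of this construction to $H>1/2$, with a rate. Further applications are a limit theorem for sign changes, which has a transition at $H=1/5$, and a Tanaka formula in law at $H=1/3$.
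\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $B$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, and let $L_t(a)$ be its local time at the level $a$. Cut the time axis into intervals of length $1/n$ and magnify the path on each of them. A functional $f$ of the level and of the magnified path gives the sum
\begin{equation}\label{e.S}
S^n_t(f)=\sum_{0\le k<[nt]} f\Big(n^H(a-B_{k/n}),\ n^H\big(B_{(k+s)/n}-B_{k/n}\big)_{s\in[0,1]}\Big).
\end{equation}
If $f$ decays in its first argument, then about $n^{1-H}$ terms contribute, and $n^{H-1}S^n_t(f)$ should approach a multiple of $L_t(a)$. How does the sum fluctuate around this limit? The question includes occupation times, sign changes and box counts of a level set. Its best known relative concerns L\'evy's construction of local time from the crossings of a thin interval.

For Brownian motion the answers are classical (see \cite{Kas, CLPT} for crossings and \cite{Jac} for sampled sums). For $H\neq1/2$, first-order results for sampled sums were obtained in \cite{Aza, Jeg1, PR}. Jeganathan \cite{Jeg2} found Gaussian fluctuations when $H>1/3$. Jaramillo, Nourdin and Peccati \cite{JNP} showed that for $H<1/3$ the first correction involves the derivative of the local time. More is known about the integrals $\int g(n^H(B_s-a))ds$: see \cite{HNX}, \cite{JNNP} for the transition at $H=1/3$, and \cite{HLX} for further thresholds and other Gaussian processes. Crossing numbers are harder, because they are discontinuous functionals of the whole path. The fractional version of L\'evy's theorem was proved only recently, for $H<1/2$, by Das, {\L}ochowski, Matsuda and Perkowski \cite{DLMP}. To our knowledge, the case $H>1/2$ and the fluctuations for $H\ne1/2$ have remained open, and so have the Gaussian fluctuations of sampled sums for $H\le1/3$.

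We approach these problems through an idea of Liu \cite{Liu}, who studied Riemann sums weighted by a controlled rough path. In that work a Hermite decomposition splits each term into a centered part and several trace terms. The covariance between the remote past and an increment of length $t$ is $-\frac12t^{2H}$. Because of this identity the traces cancel in a suitably compensated sum, and only a centered sum remains. The weights in \eqref{e.S} concentrate at one level and are not controlled paths, so the results of \cite{Liu} do not apply. The cancellation nevertheless survives, in the following form.

Let $\ell$ be a Gaussian variable in the linear span of $(B_t)_{t\in[0,1]}$ with $\mE[\ell B_t]=-\frac12t^{2H}$. We define the \emph{traces} of $f$ by
\begin{equation}\label{e.c}
c_j(f)=\frac{(-1)^j}{j!}\int_\RR \mE\big[f(y,B)\,\He_j(y+\ell;\mE\ell^2)\big]dy,\qquad j\ge0,
\end{equation}
where $\He_j(\cdot\,;s)$ is the Hermite polynomial of variance $s$. Let $J$ be the largest integer with $(2J+1)H<1$. The derivatives $L^{(j)}=\partial_a^jL$ exist for $j\le J$. We call $H$ \emph{critical} if $(2J+3)H=1$. Our main result follows; a more general version is Theorem \ref{t.main}.

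\begin{theorem}\label{t.1}
Let $H\in(0,1)$, $a\in\RR$, and let $f$ be a local functional (Definition \ref{d.loc}). If $H$ is not critical, or if $c_{J+1}(f)=0$, then there is $\kappa\ge0$ such that
\[
n^{-\frac{1-H}{2}}\Big(S^n_t(f)-\sum_{j=0}^Jc_j(f)\,n^{1-(j+1)H}L^{(j)}_t(a)\Big)\sto\sqrt\kappa\,\wt W_{L_t(a)},
\]
where $\wt W$ is a Brownian motion independent of $B$. In the remaining case the same holds after division by $\sqrt{\log n}$, with $\kappa=\pi^{-1}2^{1/(2H)}\Gamma(\frac1{2H})\,c_{J+1}(f)^2$.
\end{theorem}

No regularity of $f$ is assumed, so we cannot integrate by parts as in \cite{Liu}. We show instead that vanishing traces force conditional expectations to decay quickly, and we then approximate the sum by a martingale. Several tools are borrowed. The dyadic telescoping comes from the stochastic sewing lemmas of \cite{Le, MP}. From \cite{DLMP} we take the use of Girsanov's theorem to remove the influence of the past, and the treatment of crossing numbers as almost additive. The recursion for the variance is in the spirit of \cite{MW}.

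We turn to the applications. Let $\cn_{s,t}(a,\ep)$ be the number of upcrossings plus the number of downcrossings of $[a-\frac\ep2,a+\frac\ep2]$ by $B$ during $[s,t]$. The two numbers differ by at most one.

\begin{theorem}\label{t.levy}
For every $H\in(0,1)$ there are constants $b_0>0,b_2,b_4,\dots$ such that
\[
\Delta_t(a,\ep)=\ep^{\frac1H-1}\cn_{0,t}(a,\ep)-\sum_{0\le 2k\le J}b_{2k}\,\ep^{2k}L_t^{(2k)}(a)
\]
has the following properties as $\ep\to0$.

\noindent\emph{(i)} For all $T,\eta>0$, almost surely, $\sup_{a\in\RR,\,t\le T}|\Delta_t(a,\ep)|=O(\ep^{\frac{1-H}{2H}-\eta})$.

\noindent\emph{(ii)} If $1/H\notin\{5,9,13,\dots\}$, then for each $a$ we have $\ep^{-\frac{1-H}{2H}}\Delta_t(a,\ep)\sto\sqrt\kappa\,\wt W_{L_t(a)}$ with $\kappa>0$. At the excluded values this remains true, possibly after division by $\sqrt{|\log\ep|}$.
\end{theorem}

For $H>1/5$ the centering is just $b_0L_t(a)$. For sign changes all the coefficients are explicit, and they show that the threshold $1/5$ is sharp for that statistic.

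\begin{theorem}\label{t.sign}
Let $Z^n_t$ be the number of $k<[nt]$ with $(B_{k/n}-a)(B_{(k+1)/n}-a)<0$. If $1/H\notin\{5,9,13,\dots\}$, then for some $\kappa>0$
\[
n^{-\frac{1-H}2}\Big(Z^n_t-\sqrt{\tfrac2\pi}\sum_{0\le2k\le J}\frac{(-1)^k\,n^{1-(2k+1)H}}{8^k\,k!\,(2k+1)}L_t^{(2k)}(a)\Big)\sto\sqrt\kappa\,\wt W_{L_t(a)}.
\]
At the excluded values this holds after division by $\sqrt{\log n}$.
\end{theorem}

The last application concerns the trapezoidal sums
\[
I^n_t=\sum_{0\le k<[nt]}\tfrac12\big(\sgn(B_{k/n}-a)+\sgn(B_{(k+1)/n}-a)\big)\big(B_{(k+1)/n}-B_{k/n}\big).
\]

\begin{theorem}\label{t.tanaka}
For every $H\in(0,1)$ there is $\kappa>0$ such that
\[
n^{\frac{3H-1}2}\big(|B_t-a|-|a|-I^n_t\big)\sto\sqrt\kappa\,\wt W_{L_t(a)}.
\]
\end{theorem}

Thus $I^n_t\to|B_t-a|-|a|$ when $H>1/3$, while at $H=1/3$ there is a Tanaka formula in law with an independent correction term. For smooth integrands the corresponding critical value is $1/6$ \cite{NRS}.

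Section \ref{s.prelim} collects facts on fBm and local times and proves the cancellation. Section \ref{s.lim} contains the moment estimates and the limit theorem. The applications are proved in Section \ref{s.app}.

\subsection{Notation}
We write $[x]$ for the integer part and $|X|_{L_p}$ for the $L_p$-norm. The constants $C,c>0$ may change between occurrences. We denote by $\vp_v$ the centered Gaussian density of variance $v$, and define $\He_j$ by $e^{\theta w-\theta^2s/2}=\sum_j\theta^j\He_j(w;s)/j!$. The space $\mathcal C$ consists of the continuous paths on $[0,1]$ that start at $0$, and $\tau_kB=(B_{k+t}-B_k)_{t\in[0,1]}$. The parameter $n$ is real. The arrow in the theorems means stable convergence in law of the finite dimensional distributions in $t$.

We write $X\prec b$ if for all $p\ge1$ and $\eta>0$ we have $|X|_{L_p}\le Cn^\eta b$, with $C$ independent of $n$, of the level and of all summation indices. If polynomially many variables are $\prec b$, then so is their maximum. We will say when a parameter other than $n$ is used in this definition.

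\section{Preliminary results}\label{s.prelim}

\subsection{Elements of fractional Brownian motion}
We use the representation
\[
B_t=\int_\RR\big(K(t-s)-K(-s)\big)dW_s,\qquad K(t)=K_0\,t^{H-1/2}\mathbf 1_{t>0},
\]
where $W$ is a two-sided Brownian motion and $\mE B_1^2=1$. Let $\cf_t$ be generated by the increments of $W$ before time $t$. For $0\le s<t$, given $\cf_s$, the variable $B_t$ is Gaussian with variance
\begin{equation}\label{e.v}
v(t-s),\qquad v(r)=K_0^2r^{2H}/(2H).
\end{equation}
Let $\ch$ be the closed linear span of $(B_t)_{t\in[0,1]}$.

\begin{lemma}\label{l.cm}
Let $e\in C^2([0,1])$ with $e(0)=0$. There is $u$, depending linearly on $e$, such that $\int_0^tK(t-s)u(s)ds=e(t)$ on $[0,1]$ and $\|u\|_{L^2([0,1])}\le C\|e\|_{C^2}$. There is a unique $\zeta\in\ch$ with $\mE[\zeta B_t]=e(t)$ on $[0,1]$, and $|\zeta|_{L_2}\le C\|e\|_{C^2}$. Finally, there is a unique $\ell\in\ch$ with
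\begin{equation}\label{e.ell}
\mE[\ell B_t]=-\tfrac12t^{2H},\qquad t\in[0,1].
\end{equation}
\end{lemma}
\begin{proof}
We have $\int_0^tK(t-s)s^{1/2-H}ds=bt$ for a constant $b>0$. So we may take $bu(s)=e'(0)s^{1/2-H}+\int_0^s(s-r)^{1/2-H}e''(r)dr$, which is square integrable since $H<1$. Then $\zeta$ is the projection of $\int_0^1u\,dW$ on $\ch$. For $\ell$, take $u$ to be a multiple of $s^{H-1/2}$.
\end{proof}

\subsection{Elements of local times}
We recall Berman's local nondeterminism inequality \cite{Ber}. For $0=u_0<u_1<\dots<u_p$,
\[
\Var\Big(\sum_{i=1}^p\mu_i(B_{u_i}-B_{u_{i-1}})\Big)\ge c_p\sum_{i=1}^p\mu_i^2(u_i-u_{i-1})^{2H}.
\]
Set $J^*=J+1$ if $H$ is critical, and $J^*=J$ otherwise. Note that $(J^*+1)H<1$ and $(2J^*+3)H>1$.

\begin{lemma}\label{l.lt}
Let $j\le J^*$, $p\ge1$, $\rho>0$, $x\in\RR$ and $0\le s<t$. Then
\[
\Big|\int_s^t\vp_\rho^{(j)}(x-B_u)du\Big|_{L_p}\le C(t-s)^{1-(j+1)H}\times
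\begin{cases}1,&j\le J,\\ \log\big(2+(t-s)^{2H}/\rho\big),&j=J+1.\end{cases}
\]
\end{lemma}
\begin{proof}
By scaling we may assume $t-s=1$, and we take $p$ even. Expand the $p$th moment by Fourier inversion, with frequencies $\la_1,\dots,\la_p$ attached to ordered times, and put $\mu_i=\la_i+\dots+\la_p$ and $\mu_{p+1}=0$. We have $|\la_i|\le(1+|\mu_i|)(1+|\mu_{i+1}|)$ and $\sum\mu_i^2\le p^2\sum\la_i^2$. Also $\int_0^1e^{-c\mu^2r^{2H}}dr\le C(1+|\mu|)^{-1/H}$. Berman's inequality therefore bounds the moment by
\[
C\Big(\int_\RR(1+|\mu|)^{2j-1/H}e^{-c\rho\mu^2}d\mu\Big)^p.
\]
The exponent $2j-1/H$ is less than $-1$ for $j\le J$, and equals $-1$ for $j=J+1$.
\end{proof}

We also use the classical fact that, almost surely, $L^{(j)}_t(x)$ exists for $j\le J$ and is locally H\"older continuous in $(t,x)$; see \cite[Section 28]{GH}. It follows from the same computation, with an extra factor $|\la|^\eta$, and Kolmogorov's criterion. Letting $\rho\to0$, the bound of Lemma \ref{l.lt} holds for $L_t^{(j)}(x)-L^{(j)}_s(x)$.

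\subsection{Some lemmas}

\begin{Def}\label{d.loc}
A \emph{local functional} is a measurable map $f:\RR\times\mathcal C\to\RR$ such that
\[
|f|_{(p)}:=\sup_{y\in\RR}(1+|y|)^p\,|f(y,B)|_{L_p}<\infty\qquad\text{for all }p\ge1.
\]
A family of local functionals depending on $n$ is \emph{tame} if $|f|_{(p)}\le C_{p,\eta}n^\eta$ for all $p$ and $\eta>0$.
\end{Def}

Clearly $|c_j(f)|\le C|f|_{(j+2)}$. For $j\le J^*$ and $0<\rho\le1$, set
\[
\La_{j,\rho}(y,\omega)=\int_0^1\vp^{(j)}_\rho(y-\omega_t)dt.
\]
For $j\le J$, let $\La_{j,0}(y,\omega)$ be the $j$th derivative at $y$ of the occupation density of $\omega$, and $0$ if $\omega$ has no $C^J$ density. When $|y|\ge2+2\sup|\omega|$, all these functionals are bounded by $Ce^{-|y|/2}$. By Lemma \ref{l.lt} they are local functionals, and
\begin{equation}\label{e.Lanorm}
|\La_{j,\rho}|_{(p)}\le C\log(2+1/\rho)\qquad\text{for }\rho>0.
\end{equation}
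The next lemma is the cancellation on which the paper rests.

\begin{lemma}\label{l.cancel}
We have $c_i(\La_{j,0})=\mathbf 1_{i=j}$ for $j\le J$ and all $i\geq 0$. For $\rho>0$ we have $c_i(\La_{j,\rho})=\mathbf 1_{i=j}$ for $i\le j$.
\end{lemma}
\begin{proof}
Integrate by parts $j$ times in \eqref{e.c}, using $\partial_w\He_i=i\,\He_{i-1}$. This proves both claims for $i\le j$. For $i>j$ the occupation formula gives
\[
c_i(\La_{j,0})=\frac{(-1)^{i+j}}{(i-j)!}\int_0^1\mE\big[\He_{i-j}(B_t+\ell;\mE\ell^2)\big]dt.
\]
By \eqref{e.ell}, $\Var(B_t+\ell)=t^{2H}-t^{2H}+\mE\ell^2=\mE\ell^2$. The Hermite polynomial is therefore centered.
\end{proof}

By self-similarity, the terms of \eqref{e.S} have the form
\[
\xi_k=f(x-B_k,\tau_kB)
\]
with $x=n^Ha$, after $B$ is replaced by $n^HB_{\cdot/n}$. All estimates below are uniform in $x\in\RR$. The next lemma says that only a few blocks of time visit the level.

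\begin{lemma}\label{l.loc}
\emph{(i)} For all integers $k\ge0$ we have $\big|(1+|x-B_k|)^p\xi_k\big|_{L_p}\le C|f|_{(p+2)}$.

\noindent\emph{(ii)} Let $f$ be tame, and let $r,M\le Cn$ be positive integers. For $0\le i<M/r$, let $Z_i$ be a variable of the form $\mE[\sum_{k\in I}\xi_k|\cf_s]$ with $I\subset[ir,(i+1)r)$ and $s\ge ir$, or a difference of two such variables. If $Z_i\prec b$ with $b\ge1$, then for each $\alpha\ge1$,
\[
\sum_i|Z_i|^\alpha\prec b^\alpha(1+M/r)^{1-H}.
\]
\end{lemma}
\begin{proof}
(i) The case $k=0$ is the definition. For $k\ge1$, apply \eqref{e.v} to the fBm $B_{k-\cdot}-B_k$. It shows that the conditional variance of $B_k$ given $\tau_kB$ is at least $v(1)$. So the conditional density is bounded, and the $p$th moment in question is at most $C\int(1+|y|)^{p^2}\mE|f(y,B)|^pdy$.

(ii) Fix $\eta>0$ and let $G_i=\{|x-B_{ir}|\le n^\eta r^H\}$. Let $k\in[ir,(i+1)r)$. Outside $G_i$, either $|B_k-B_{ir}|>n^\eta r^H/2$ or $|x-B_k|>n^\eta/2$. Gaussian tails and (i) give $|\xi_k\mathbf 1_{G_i^c}|_{L_p}\le C_An^{-A}$ for every $A$. Since $G_i\in\cf_{ir}$, the same holds for $Z_i\mathbf 1_{G_i^c}$.

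By \eqref{e.v}, $P(G_i|\cf_{i'r})\le Cn^\eta(i-i')^{-H}$ for $i'<i$. Expanding the moments and conditioning successively gives $|\sum_i\mathbf 1_{G_i}|_{L_p}\le Cn^\eta(1+M/r)^{1-H}$. It remains to use $\max_i|Z_i|\prec b$ and H\"older's inequality.
\end{proof}

\section{Limit theorem for compensated local time sums}\label{s.lim}

\subsection{Sums with vanishing traces}
In this subsection $f$ is tame, $\nu\ge1$ is an integer, and
\begin{equation}\label{e.gamma}
c_j(f)=0\ \text{ for }j<\nu,\qquad \gamma=\min\{1,(\nu+1)H\},\qquad\beta=\gamma-\tfrac{1+H}2.
\end{equation}
Note that $|\beta|\le(1-H)/2$, and that $\beta>-(1-H)/2$.

\begin{lemma}\label{l.core}
For integers $0\le r\le k\le Cn$ we have $\mE[\xi_k|\cf_{k-r}]\prec(1+r)^{-\gamma}$.
\end{lemma}
\begin{proof}
By Lemma \ref{l.loc} (i) we may assume that $r$ is large. If $H>1/2$ then $\gamma=1$ for every $\nu$, and we take $\nu=1$. Write $\mE_*$ for $\mE[\,\cdot\,|\cf_{k-r}]$, and let $\bar B=\mE_*B$ on $[k,k+1]$.

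\step{Step 1: A stationary version of the window.}
For $i\ge1$, the $i$th derivative of $\tau_k\bar B$ at $t$ is $\int_{-\infty}^{k-r}K^{(i)}(k+t-s)dW_s$, whose standard deviation is $O(r^{H-i})$. Hence
\begin{equation}\label{e.past}
\big|\,\|\tau_k\bar B\|_{C^2}\big|_{L_p}\le Cr^{H-1}.
\end{equation}
Let $\hat h$ be a copy of $\tau_k\bar B$ that is independent of $W$, and set
\[
z=x-\bar B_k,\quad Z=B_k-\bar B_k,\quad\omega=\tau_k(B-\bar B)+\hat h,\quad\xi'=f(z-Z,\omega).
\]
The Gaussian pair $(Z,\omega)$ is independent of $\cf_{k-r}$, and $\omega$ is a fBm on $[0,1]$. Polarization gives
\[
\mE[Z\omega_t]=-\tfrac12t^{2H}+\tfrac12\big(v(r+t)-v(r)+\mE\hat h_t^2\big).
\]
The last term vanishes at $t=0$ and has $C^2$-norm $O(r^{2H-1})$. Let $\ell_r=\mE[Z|\omega]$ and $s_r=\mE\ell_r^2$, and let $\ell$ be defined by \eqref{e.ell} for $\omega$. Lemma \ref{l.cm} yields
\begin{equation}\label{e.ellr}
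|\ell_r-\ell|_{L_2}\le Cr^{2H-1}.
\end{equation}
In particular $s_r\le v(r)/2$ for large $r$. Given $\omega$ and $\cf_{k-r}$, the variable $z-Z$ has density $y\mapsto\vp_{v(r)-s_r}(z-y-\ell_r)$. Therefore, for every $\alpha\ge1$,
\begin{equation}\label{e.xiprime}
\mE_*|\xi'|^\alpha\le Cr^{-H}\int_\RR\mE|f(y,B)|^\alpha dy.
\end{equation}

\step{Step 2: Hermite expansion.}
For $s\le v/2$ and $0\le\theta\le1$ we have
\[
\vp_{v-\theta^2s}(z-\theta w)=\frac1{2\pi}\int_\RR e^{\mathbf i\la z-v\la^2/2}\,e^{-\mathbf i\la\theta w+\theta^2s\la^2/2}d\la.
\]
Taylor's formula in $\theta$ gives
\[
\Big|\vp_{v-s}(z-w)-\sum_{j<\nu}\frac{(-1)^j}{j!}\He_j(w;s)\vp_v^{(j)}(z)\Big|\le Cv^{-\frac{\nu+1}2}(|w|+\sqrt s)^\nu.
\]
We use this with $v=v(r)$, $s=s_r$ and $w=y+\ell_r$. Let $c_{j,r}$ be given by \eqref{e.c} with $\ell_r$ in place of $\ell$. Then
\[
|\mE_*\xi'|\le C\sum_{j<\nu}|c_{j,r}|\,r^{-(j+1)H}+C|f|_{(\nu+2)}\,r^{-(\nu+1)H}(1+\sqrt{s_r})^\nu.
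\]
We have $c_{0,r}=c_0(f)=0$. If $H\le1/2$, then $s_r$ is bounded, and \eqref{e.ellr} gives $|c_{j,r}|=|c_{j,r}-c_j(f)|\prec r^{2H-1}$ for $1\le j<\nu$. If $H>1/2$, then $\nu=1$ and $\sqrt{s_r}\le Cr^{2H-1}$. In both cases $\mE_*\xi'\prec r^{-\gamma}$.

\step{Step 3: Removing the past.}
We have $\tau_kB=\omega+h$ with $h=\tau_k\bar B-\hat h$. Let $u$ correspond to $h$ in Lemma \ref{l.cm}. By \eqref{e.past}, $\|u\|=\|u\|_{L^2([0,1])}$ has all $L_p$-norms of order $r^{H-1}$. Adding the drift $u(\cdot-k)$ to $W$ on $[k,k+1]$ adds $h$ to $\omega$ and leaves $B_k$ unchanged. We apply the Cameron--Martin theorem conditionally on $\cf_{k-r}$ and $\hat h$. With $\mathcal D=\exp(\int_0^1u(s)dW_{k+s}-\frac12\|u\|^2)$, it gives
\[
\mE_*[\xi_k-\xi']=\mE_*\big[\xi'(\mathcal D-1)\mathbf 1_{\|u\|\le1}\big]+\mE_*\big[(\xi_k-\xi')\mathbf 1_{\|u\|>1}\big].
\]
Since $P(\|u\|>1)\le C_Ar^{-A}$ for every $A$, the second term is $\prec r^{-1}$. On $\{\|u\|\le1\}$, each conditional $L_p$-norm of $\mathcal D-1$ is at most $C\|u\|$. H\"older's inequality and \eqref{e.xiprime} show that the first term is $\prec r^{-H/\alpha}r^{H-1}$ for every $\alpha>1$. As $r\le Cn$, it is $\prec r^{-1}$.
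\end{proof}

\begin{prop}\label{p.sum}
Let $M\le Cn$ be a positive integer and let $m\le M$ be a power of $2$. Put
\[
P_i^{m}=\mE\Big[\sum_{im\le k<((i+1)m)\wedge M}\xi_k\,\Big|\,\cf_{im}\Big].
\]
Then
\begin{gather}
P_i^m\prec m^{1-\gamma},\qquad\sum_i(P_i^m)^2\prec M^{1-H}m^{-2\beta},\label{e.P}\\
\sum_iP_i^m\prec M^{\frac{1-H}2}(m^{-\beta}+M^{-\beta}),\qquad\sum_{k<M}\xi_k\prec M^{\frac{1-H}2}(1+M^{-\beta}).\label{e.sum}
\end{gather}
\end{prop}
\begin{proof}
The first bound follows by summing Lemma \ref{l.core}, and it is valid for $m\le2M$. The second then follows from Lemma \ref{l.loc} (ii). Put $T_r=\sum_iP_i^r$. We have
\begin{equation}\label{e.tel}
T_r-T_{2r}=\sum_i\big(P^r_{2i+1}-\mE[P^r_{2i+1}|\cf_{2ir}]\big).
\end{equation}
This is a sum of martingale differences, each $\prec r^{1-\gamma}$. For $r<M$, Burkholder's inequality and Lemma \ref{l.loc} (ii) give
\[
T_r-T_{2r}\prec r^{1-\gamma}(M/r)^{\frac{1-H}2}=M^{\frac{1-H}2}r^{-\beta}.
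\]
For $M\le r<2M$ we have $T_r=P^r_0\prec M^{\frac{1-H}2-\beta}$. Summing over dyadic $r\ge m$ proves the first part of \eqref{e.sum}. For the second part, take $m=1$ and treat the martingale $\sum_k(\xi_k-P^1_k)$ in the same way.
\end{proof}

\subsection{Limit theorem for block sums}
We will apply the following criterion to functionals that represent long blocks of summands. We use Jacod's stable limit theorem \cite[Theorem 2.2.15]{JP}, which in the present Brownian filtration reads as follows. Let $D_i$ be martingale differences along the grid of mesh $1/N\to0$, and write $\mE_i=\mE[\,\cdot\,|\cf_{i/N}]$. Suppose that for each $t$, with sums over $i<[Nt]$ and convergence in probability,
\[
\sum\mE_iD_i^2\to C_t,\qquad\sum\mE_iD_i^4\to0,\qquad\sum\mE_i[D_i(W_{(i+1)/N}-W_{i/N})]\to0,
\]
where $C$ is continuous. Then $\sum_{i<[Nt]}D_i$ converges stably to $\wt W_{C_t}$.

\begin{prop}\label{p.clt}
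Let $N\to\infty$, and let $F$ be a family that is tame with respect to $N$. Let $\zeta_i$ be the terms of $S^N_t(F)$, and let $P_i=\mE_i\zeta_i$. Suppose that $c_0(F^2)\to\kappa$ and that, in probability for each $t$,
\begin{equation}\label{e.cond}
N^{H-1}\sum_{i<[Nt]}P_i^2\to0,\qquad N^{-\frac{1-H}2}\sum_{i<[Nt]}P_i\to0.
\end{equation}
Then $N^{-\frac{1-H}2}S^N_t(F)\sto\sqrt\kappa\,\wt W_{L_t(a)}$.
\end{prop}
\begin{proof}
Here $\prec$ refers to $N$. Put $D_i=N^{-(1-H)/2}(\zeta_i-P_i)$. The family $F^2-c_0(F^2)\La_{0,0}$ is tame and satisfies \eqref{e.gamma} with $\nu=1$. Moreover $S^N_t(\La_{0,0})=N^{1-H}L_{[Nt]/N}(a)$. Since $\beta>-(1-H)/2$, estimate \eqref{e.sum} gives $N^{H-1}\sum\zeta_i^2\to\kappa L_t(a)$. By \eqref{e.cond}, $\sum D_i^2\to\kappa L_t(a)$ in probability.

Lemma \ref{l.loc} (ii) gives $\sum D_i^4\prec N^{H-1}$. So $\sum\mE_iD_i^4\to0$, and the martingale $\sum(D_i^2-\mE_iD_i^2)$ tends to $0$ in $L_2$. The same lemma gives $\sum|D_i|\prec N^{(1-H)/2}$, while the increments of $W$ are $\prec N^{-1/2}$. Hence $\sum|D_i||W_{(i+1)/N}-W_{i/N}|\prec N^{-H/2}$. Jacod's theorem and \eqref{e.cond} complete the proof.
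\end{proof}

Our first use of the criterion identifies the logarithmic term. The case $H=1/3$ of the next lemma is contained in \cite{JNNP}; see also \cite{HLX}.

\begin{lemma}\label{l.crit}
Let $H$ be critical, $j=J+1$ and $\kappa_*=\pi^{-1}2^{1/(2H)}\Gamma(\frac1{2H})$. Then
\[
(n^{1-H}\log n)^{-1/2}\int_0^{nt}\vp_1^{(j)}\big(n^H(a-B_{s/n})\big)ds\sto\sqrt{\kappa_*}\,\wt W_{L_t(a)}.
\]
\end{lemma}
\begin{proof}
Take $N=\exp((\log n)^{1/4})$, $\rho=(n/N)^{-2H}$ and $F=\La_{j,\rho}/\sqrt{\log n}$. By \eqref{e.Lanorm}, $F$ is tame with respect to $N$. Since $1-(j+1)H=(1-H)/2$, the left side equals $N^{-(1-H)/2}S^N_t(F)$, apart from the contribution of an incomplete last block. By Lemma \ref{l.lt} that contribution tends to zero.

Plancherel's identity gives
\[
c_0(F^2)=\frac1{2\pi\log n}\int_\RR\la^{2j}e^{-\rho\la^2}\int_0^1\!\!\int_0^1e^{-\la^2|t-s|^{2H}/2}ds\,dt\,d\la.
\]
As $|\la|\to\infty$, the double integral is asymptotic to $|\la|^{-1/H}\int_\RR e^{-|u|^{2H}/2}du$. Since $2j-1/H=-1$ and $\log\rho^{-1/2}\sim H\log n$, we obtain $c_0(F^2)\to\frac H\pi\int_\RR e^{-|u|^{2H}/2}du=\kappa_*$.

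It remains to check \eqref{e.cond}. For $0\le s<t$, uniformly in $x$ and $\rho$,
\begin{equation}\label{e.critbd}
\big|\mE[\vp_\rho^{(j)}(x-B_t)|\cf_s]\big|_{L_2}^2=\big|\vp^{(j)}_{\rho+v(t-s)}(x-\mE[B_t|\cf_s])\big|_{L_2}^2\le C(t-s)^{-1}t^{-H}.
\end{equation}
Indeed, if $s\ge t/2$, then $\mE[B_t|\cf_s]$ has density at most $Ct^{-H}$, and $\|\vp_w^{(j)}\|^2_{L^2(\RR)}=Cw^{-1/(2H)}$. If $s<t/2$, we use the supremum of $|\vp_w^{(j)}|$.

Form the variables $P_i^r$ of Proposition \ref{p.sum} for $\La_{j,\rho}$, with $M=[Nt]$. Integrating \eqref{e.critbd} gives $|P_i^r|_{L_2}^2\le Cr^{1-H}(i+1)^{-H}$. Hence $\sum_i|P^r_i|^2_{L_2}\le CN^{1-H}$ for all $r\le2M$. By \eqref{e.tel} and orthogonality, $|\sum_iP^1_i|_{L_2}\le CN^{(1-H)/2}\log N$. Since $\log N=o(\sqrt{\log n})$, condition \eqref{e.cond} holds for $F$.
\end{proof}

\subsection{Compensated sums}
Crossing numbers are only almost additive. To include them, we allow one functional at each dyadic scale. Let $(f_q)_{q\ge0}$ be local functionals with $\sup_q|f_q|_{(p)}<\infty$ for all $p$. For $j\le J^*$ define
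\begin{gather*}
\bS^n_t(a)=\sum_{q\ge0}S^{n/2^q}_t(f_q),\qquad\bc_j=\sum_{q\ge0}2^{-q(1-(j+1)H)}c_j(f_q),\\
\ce^n_t(a)=\bS^n_t(a)-\sum_{j=0}^J\bc_j\,n^{1-(j+1)H}L^{(j)}_t(a).
\end{gather*}
Only the terms with $2^q\le nt$ contribute to $\bS^n_t$. Theorem \ref{t.1} is the case where $f_q=0$ for $q\ge1$.

\begin{theorem}\label{t.main}
\emph{(i)} We have $\ce^n_t(a)\prec n^{\frac{1-H}2}$, uniformly in $a\in\RR$ and $t\le T$.

\noindent\emph{(ii)} Suppose that $H$ is not critical, or that $\bc_{J+1}=0$. Then the limit
\begin{equation}\label{e.kappa}
\kappa=\lim_{m=2^q\to\infty}\frac1m\int_\RR\mE\big[\ce^1_m(x)^2\big]dx
\end{equation}
exists, and $n^{-\frac{1-H}2}\ce^n_t(a)\sto\sqrt\kappa\,\wt W_{L_t(a)}$.

\noindent\emph{(iii)} If $H$ is critical, then $(n^{1-H}\log n)^{-1/2}\ce^n_t(a)\sto|\bc_{J+1}|\sqrt{\kappa_*}\,\wt W_{L_t(a)}$.
\end{theorem}
\begin{proof}
We proceed in four steps.

\step{Step 1: Cancellation of the traces.}
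Let $\rho_{j,q}=0$ for $j\le J$, and let $\rho_{J+1,q}=2^{-2qH}$. Define
\[
\bar f_q=f_q-\sum_{j\le J^*}c_j(f_q)\La_{j,\rho_{j,q}}.
\]
By Lemma \ref{l.cancel}, each $\bar f_q$ satisfies \eqref{e.gamma} with $\nu=J^*+1$. The corresponding $\beta$ is positive because $(2J^*+3)H>1$. By \eqref{e.Lanorm}, $|\bar f_q|_{(p)}\le C(1+q)$. Let $\bar\bS^n_t$ be the sum built from $(\bar f_q)$.

For $u\ge0$ put $R_j(u)=n^{1-(j+1)H}L^{(j)}_{u/n}(a)$ if $j\le J$. In the critical case put $R_{J+1}(u)=\int_0^u\vp_1^{(J+1)}(n^H(a-B_{s/n}))ds$. By scaling,
\begin{equation}\label{e.R}
S^{n/2^q}_t(\La_{j,\rho_{j,q}})=2^{-q(1-(j+1)H)}R_j\big(2^q[nt/2^q]\big).
\end{equation}
By Lemma \ref{l.lt}, replacing the argument of $R_j$ by $nt$ changes \eqref{e.R} by at most $C\min\{1,(nT/2^q)^{1-(j+1)H}\}\log n$ in $L_p$. Summing over $q$ gives
\begin{equation}\label{e.red}
\ce^n_t(a)=\bar\bS^n_t+\bc_{J+1}R_{J+1}(nt)+O(\log^2n)\quad\text{in every }L_p,
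\end{equation}
where the middle term is present only for critical $H$. Now apply \eqref{e.sum} at each scale, and Lemma \ref{l.lt} to $R_{J+1}$. This proves (i).

\step{Step 2: The block functionals.}
In this step and the next we work with $n=1$, and $\prec$ refers to $m$, a power of $2$. Each term of $\bar\bS$ belongs to a dyadic interval $[i2^q,(i+1)2^q]$. For a dyadic interval $I$, let $A_I(x)$ be the sum of the terms that belong to subintervals of $I$, at the level $x$. Define the functional $F_m$ by
\[
A_{[0,m]}(m^Hy)=m^{\frac{1-H}2}F_m\big(y,\,m^{-H}B_{m\,\cdot}\big).
\]
By \eqref{e.sum}, $F_m(y,B)\prec1$ uniformly in $y$. Consider a term of $A_{[0,m]}(m^Hy)$ on an interval that starts at time $s$. Either $|B_s|\ge m^H|y|/2$, or $|m^Hy-B_s|\ge m^H|y|/2$. So Lemma \ref{l.loc} (i) gives $|F_m(y,B)|_{L_p}\le C_Am^2|y|^{-A}$ for every $A$. We use the first bound for $|y|\le m^\eta$ and the second otherwise. It follows that $F_m$ is tame with respect to $m$.

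\step{Step 3: The limiting variance.}
Let $\kappa_m=c_0(F_m^2)=m^{-1}\int\mE A_{[0,m]}(x)^2dx$. Write $A_{[0,2m]}=A+A'+Y$, where $A=A_{[0,m]}$, $A'=A_{[m,2m]}$, and $Y$ is the term belonging to $[0,2m]$ itself. By stationarity of the increments, $\int\mE A'^2dx=\int\mE A^2dx=m\kappa_m\prec m$. Also $\int\mE Y^2dx\prec m^H$. By Step 2 and the first bound in \eqref{e.P}, applied at each scale,
\[
\Big|\int\mE[AA']dx\Big|\le\int|A|_{L_2}dx\cdot\sup_x\big|\mE[A'|\cf_m]\big|_{L_2}\prec m^{\frac{1+H}2}m^{1-\gamma}=m^{1-\beta}.
\]
Since $\beta\le(1-H)/2$, we obtain $\kappa_{2m}-\kappa_m\prec m^{-\beta}$. So $\kappa_m$ converges to some $\kappa$.

Assume the hypothesis of (ii). By \eqref{e.R}, $\ce^1_m(x)-A_{[0,m]}(x)$ is a linear combination of the $R_j(m)$. Its coefficients are the tails $2^q>m$ of the series $\bc_j$, which are $O(m^{(j+1)H-1})$. By scaling and \eqref{e.Lanorm}, the integral of its second moment is $O(m^H\log^2m)=o(m)$. This proves \eqref{e.kappa}.

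\step{Step 4: Conclusion.}
We return to general $n$. Let $m$ be a power of $2$ within a factor $2$ of $n^{(1-H)/4}$, and let $N=n/m$. Then $F_m$ is tame with respect to $N$. The difference $\bar\bS^n_t-m^{(1-H)/2}S^N_t(F_m)$ has two parts. The scales $2^q>m$ contribute $\prec(n/m)^{(1-H)/2}$, by \eqref{e.sum}. The incomplete last block has at most $2m$ terms and contributes $\prec m$. Both parts are $o(n^{(1-H)/2})$ in $L_2$.

Let $P_i$ be as in Proposition \ref{p.clt} for $F=F_m$. At each scale $2^q\le m$, we apply Proposition \ref{p.sum} with $M=[Nt]m/2^q$ and block length $m/2^q$. This gives
\[
m^{\frac{1-H}2}\Big(\Big|\sum_iP_i\Big|+\Big(\sum_iP_i^2\Big)^{1/2}\Big)\prec\sum_{2^q\le m}\Big(\frac n{2^q}\Big)^{\frac{1-H}2}\Big(\frac m{2^q}\Big)^{-\beta}\prec n^{\frac{1-H}2}m^{-\beta}.
\]
So \eqref{e.cond} holds, and Proposition \ref{p.clt} shows that $n^{-(1-H)/2}\bar\bS^n_t\sto\sqrt\kappa\,\wt W_{L_t(a)}$. Together with \eqref{e.red} this proves (ii). It also shows that $\bar\bS^n_t$ is negligible under the normalization of (iii), which then follows from \eqref{e.red} and Lemma \ref{l.crit}.
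\end{proof}

\section{Level crossings}\label{s.app}

We start with two remarks on the traces. First, if $f(-y,-\omega)=f(y,\omega)$, then $c_j(f)=0$ for odd $j$, by the symmetry $(B,\ell)\mapsto(-B,-\ell)$. Second, conditioning a Hermite polynomial on a Gaussian subspace replaces $\ell$ by its projection. The projection of $\ell$ on $B_1$ is $-B_1/2$. So if $f$ depends on $\omega$ only through $\omega_1$, then
\begin{equation}\label{e.mid}
c_j(f)=\frac{(-1)^j}{j!}\,\mE\int_\RR f(w+B_1/2,B)\,\He_j(w;1/4)\,dw.
\end{equation}

\subsection{Nondegeneracy of the limit}
The following lemma shows that the rates in our applications are exact.

\begin{lemma}\label{l.pos}
Assume the hypothesis of Theorem \ref{t.main} (ii). For integers $0\le s<t$, let $V_{s,t}(x)$ be a function of $x-B_s$ and $(B_{s+u}-B_s)_{0\le u\le t-s}$ whose form depends only on $t-s$. Suppose that $V_{0,m}(x)=\bS^1_m(x)$ for $m=2^q$, and that:
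\begin{enumerate}
\item[(a)] $V_{s,t}(x)=V_{s,u}(x)+V_{u,t}(x)$ whenever $s<u<t$ and $B_u<x-1$;
\item[(b)] $V$ is integer valued, or $\bc_0=\dots=\bc_J=0$;
\item[(c)] almost surely, $V_{0,2}(x)=0$ for $x>1+\max_{[0,2]}B$, and $V_{0,2}(x)\ne0$ for $1+\max(0,B_2)<x<B_1-1$.
\end{enumerate}
Then $\kappa>0$.
\end{lemma}
\begin{proof}
Let $\phi$ be smooth and supported in $[0,2]$, with $\phi(1)=1$, and let $\phi_i=\phi(\cdot-2i)$. Let $\mu$ be a finitely supported signed measure of total mass zero. Parseval's identity on a period and the Cauchy--Schwarz inequality give
\[
\sum_i\langle\mu,\phi_i\rangle^2\le C\sup_\la\sum_{k\in\mathbb Z}|\hat\phi(\la+\pi k)|^2|\la+\pi k|^{1+2H}\cdot\int\frac{|\hat\mu(\la)|^2}{|\la|^{1+2H}}d\la\le C\,\Var\langle\mu,B\rangle.
\]
Hence, in law, $B=Q+\sum_{i\ge0}g_i\phi_i$, where $Q$ is Gaussian and the $g_i$ are i.i.d.\ Gaussian variables of small positive variance, independent of $Q$. Note that $Q=B$ at even integers. The law of $(Q_{2i+u}-Q_{2i})_{u\in[0,2]}$ does not depend on $i$.

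Put $\bar V_{s,t}=V_{s,t}-\sum_{j\le J}\bc_j(L^{(j)}_t-L_s^{(j)})$. By independence of the $g_i$,
\[
\mE\bar V_{0,m}^2\ge\sum_{i<m/2}\mE\,\Var\big(\mE[\bar V_{0,m}|Q,g_i]\,\big|\,Q\big).
\]
On the event $\{\max(B_{2i},B_{2i+2})<x-1\}$, condition (a) shows that the $i$th conditional variance equals $\Var(\bar V_{2i,2i+2}|Q)$. Integrating in $x$ and using \eqref{e.kappa}, we get
\[
\kappa\ge\frac12\,\mE\int_{1+\max(0,B_2)}^\infty\Var\big(\bar V_{0,2}(x)|Q\big)dx.
\]

Suppose that $\kappa=0$. Let $B'$ be obtained from $B$ by resampling $g_0$. Then $\bar V_{0,2}(x)$ is the same for $B$ and $B'$, for almost every $x>1+\max(0,B_2)$. On this half-line, the difference of the two values of $V_{0,2}(x)$ thus coincides almost everywhere with a continuous function that vanishes for large $x$. By (b), this function is zero there. But $B_1'>3+\max_{[0,2]}B$ with positive probability. On that event, (c) shows that the two values differ on an interval of length one. This is a contradiction.
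\end{proof}

\subsection{L\'evy's construction}

\begin{proof}[Proof of Theorem \ref{t.levy}]
Put $n=\ep^{-1/H}$. For $s<u<t$, the defect $\cn_{s,t}-\cn_{s,u}-\cn_{u,t}$ lies in $\{0,1,2\}$. It vanishes if $B_u$ is outside the interval being crossed. For a path $\omega\in\mathcal C$, define
\[
f_0(y,\omega)=\cn_{0,1}(y,1),\qquad f_q(y,\omega)=\big(\cn_{0,1}-\cn_{0,1/2}-\cn_{1/2,1}\big)(y,2^{-qH}),\quad q\ge1.
\]
All these functionals vanish for $|y|>\sup|\omega|$. We have $0\le f_q\le2$ for $q\ge1$. If $[\omega]_\alpha$ is a H\"older seminorm of order $\alpha<H$, then $f_0\le2[\omega]_\alpha^{1/\alpha}$. So $\sup_q|f_q|_{(p)}<\infty$. By symmetry $\bc_j=0$ for odd $j$, and clearly $\bc_0\ge c_0(f_0)>0$. We set $b_j=\bc_j$ for $j\le J$.

Measure time in units of $1/n$. The crossing number over a dyadic interval is then exactly the sum of the terms of $\bS^n$ that belong to its subintervals. The interval $[0,[nt]]$ is a union of $O(\log n)$ maximal dyadic intervals. The remaining piece of $[0,nt]$ is controlled by one value of $f_0$. Therefore
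\[
\big|\cn_{0,t}(a,\ep)-\bS^n_t(a)\big|_{L_p}\le C\log n,
\]
uniformly in $a$ and $t\le T$. Part (ii) now follows from Theorem \ref{t.main}, and Lemma \ref{l.pos} applies with $V_{s,t}(x)=\cn_{s,t}(x,1)$. The critical values for which $J+1$ is even are $1/5,1/9,\dots$. At these values the logarithm is present exactly when $\bc_{J+1}\neq0$.

We turn to (i). Theorem \ref{t.main} (i) gives $|\Delta_t(a,\ep)|_{L_p}\le C\ep^{\frac{1-H}{2H}-\eta/2}$ for all $p$. Fix a large integer $A$. For each $k$, consider the times $t\le T+1$ in $2^{-Ak}\mathbb Z$. Consider also the intervals contained in $[-2^k,2^k]$ with endpoints in $2^{-Ak}\mathbb Z$ and length between $2^{-k-2}$ and $2^{-k+1}$. The number of choices is polynomial in $2^k$. By the Borel--Cantelli lemma, the bound in (i) holds almost surely for all of them when $k$ is large.

Now let $2^{-k-1}\le\ep\le2^{-k}$. For large $k$, only levels with $|a|\le2^{k-1}$ matter. The crossing number increases with $t$ and decreases when the interval is enlarged. So it lies between its values at two neighboring grid choices. The functions $L^{(j)}$ are H\"older continuous on $[0,T+1]\times\RR$. Hence, for large $A$, passing to these neighbors changes the compensator and the normalization by $O(\ep^{1/H})$. This proves (i).
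\end{proof}

\subsection{Sign changes and Tanaka's formula}

\begin{proof}[Proof of Theorem \ref{t.sign}]
We have $Z^n_t=S^n_t(f)$ for the local functional $f=\mathbf 1_{|y-\omega_1/2|<|\omega_1|/2}$. Let $\Phi$ be the standard normal distribution function. By \eqref{e.mid} and the identity $\mE\sinh(u|B_1|)=e^{u^2/2}(2\Phi(u)-1)$,
\[
\sum_jc_j(f)\theta^j=e^{-\theta^2/8}\,\frac2\theta\,\mE\sinh\frac{\theta|B_1|}2=\frac2\theta\Big(2\Phi\big(\tfrac\theta2\big)-1\Big)=\sqrt{\frac2\pi}\sum_{k\ge0}\frac{(-1)^k\theta^{2k}}{8^kk!(2k+1)}.
\]
All odd traces vanish, and no even trace does. Theorem \ref{t.main} gives the convergence. Lemma \ref{l.pos} applies with $V_{s,t}=\sum_{s\le k<t}\xi_k$ and gives $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tanaka}]
Define the local functional
\[
f(y,\omega)=|\omega_1-y|-|y|-\tfrac12\big(\sgn(-y)+\sgn(\omega_1-y)\big)\omega_1.
\]
Then $|B_{[nt]/n}-a|-|a|-I^n_t=n^{-H}S^n_t(f)$. With $w=y-\omega_1/2$ we have, for almost every $y$,
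\[
f=-2w\,\sgn(\omega_1)\mathbf 1_{|w|<|\omega_1|/2}.
\]
The sign of $B_1$ is centered and independent of $|B_1|$. So \eqref{e.mid} shows that all traces of $f$ vanish, and Theorem \ref{t.main} (ii) applies for every $H$. The error $|B_t-B_{[nt]/n}|$ is of order $n^{-H}$, which is negligible. In Lemma \ref{l.pos}, take $V_{s,t}=\sum_{s\le k<t}\xi_k$. Condition (c) holds because $V_{0,2}(x)=-B_2$ when $\max(0,B_2)<x<B_1$. Hence $\kappa>0$.
\end{proof}

\begin{remark}
The functional $f=\mathbf 1_{\min\omega\le y\le\max\omega}$ counts the intervals $[k/n,(k+1)/n]$ that meet the level set $\{B=a\}$. Here $c_0(f)=2\,\mE\max_{[0,1]}B$, the odd traces vanish, and Lemma \ref{l.pos} applies. So Theorem \ref{t.1} also gives the exact fluctuations of the box count of a level set.
\end{remark}

\begin{remark}
Almost sure statements and stable convergence are preserved under absolutely continuous changes of measure. Theorems \ref{t.levy}--\ref{t.tanaka} therefore hold on $[0,T]$ for any process whose law is absolutely continuous with respect to that of $B$. This includes the additive equations $X_t=\int_0^tb(X_s)ds+B_t$ studied in \cite{NO}.
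\end{remark}

\begin{remark}
Outside the logarithmic case, we describe $\kappa$ only through the limit \eqref{e.kappa}. We also do not decide whether the traces $\bc_2,\bc_4,\dots$ of the crossing number are nonzero. This is why Theorem \ref{t.levy} (ii) leaves two possible normalizations at $H=1/5,1/9,\dots$.
\end{remark}

\end{document}
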